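\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sh{\mathfrak s}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\hk}{hk}

\title[Minimal order for Krall discrete polynomials]{The minimal order of the difference operators for Krall--Charlier, Krall--Meixner and Krall--Krawtchouk polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dur\'an and de la Iglesia showed that the orthogonal polynomials for certain Christoffel transforms of the Charlier, Meixner and Krawtchouk weights are eigenfunctions of a difference operator of an explicit order $2r$. We prove that this order is optimal for all but finitely many values of the parameter $a$, and we characterize the values at which it can be lowered. For the Charlier family we bound their number sharply; this proves a conjecture of Dur\'an on positive measures outside a finite set of algebraic values of $a$. For the Meixner family we disprove the corresponding conjecture: counterexamples occur for a dense set of parameters.
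\end{abstract}
\maketitle

\section{Introduction}
Krall discrete polynomials are orthogonal polynomials that are eigenfunctions of an operator
$$
D=\sum_{l=s}^{s'}h_l\Sh_l,\qquad \Sh_l p(x)=p(x+l),\quad h_l\in\CC[x],\quad h_sh_{s'}\ne0,
$$
whose order $s'-s$ exceeds two. The pair $(s,s')$ is the genre of $D$, and $\A$ denotes the algebra of all difference operators with polynomial coefficients. The first examples are due to Dur\'an \cite{D1}. Let $\rho_a$ and $\rho_{a,c}$ be the Charlier and Meixner weights. For finite sets of positive integers put
$$
\rho_a^F=\prod_{f\in F}(x-f)\,\rho_a,\qquad
\rho_{a,c}^{F_1,F_2}=\prod_{f\in F_1}(x+c+f)\prod_{f\in F_2}(x-f)\,\rho_{a,c}.
$$
In the Charlier case we set $F_1=\emptyset$, $F_2=F$. We always assume $F_1\cup F_2\neq\emptyset$.

Dur\'an and de la Iglesia \cite{DI} attach to these data a Casorati determinant $\Omega$, recalled in Section 2. Under the hypothesis
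\begin{equation}\label{hyp}
\Omega(n)\ne0,\qquad n=0,1,2,\dots,
\end{equation}
they construct the orthogonal polynomials $q_n$ and an operator of order $2r$ having them as eigenfunctions, where
$$
r=1+\sum_{i=1}^2\Big(\sum_{f\in F_i}f-\binom{|F_i|}{2}\Big).
$$
We ask when $2r$ is \emph{minimal}, meaning that no nonscalar operator of lower order has the same eigenfunctions. Let $\E$ be the algebra of all sequences $\lambda$ such that $Dq_n=\lambda(n)q_n$, $n\geq0$, for some $D\in\A$. By \cite[Theorem 3.2]{DI} it contains
$$
\E_0=\{\lambda\in\CC[x]:\ \Omega\text{ divides }\nabla\lambda\},\qquad \nabla\lambda(x)=\lambda(x)-\lambda(x-1).
$$
Dur\'an has proposed the following.

\medskip\noindent
\textbf{Conjecture A} (\cite[Section 2]{D3}, \cite{D4}). If $\rho_a^F$ is positive, then $2r$ is minimal and $\E=\E_0$.

\medskip\noindent
\textbf{Conjecture B} (\cite[Section 4]{D3}). If $\rho_{a,c}^{F_1,F_2}$ is positive, then $2r$ is minimal.

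\medskip
In \cite{D3} they are stated for the recurrence relations of exceptional Charlier and Meixner polynomials; Remark \ref{dual} shows that the two formulations agree. The closest earlier result is \cite{D4}, where the Krall--Charlier operators are described through their eigenvalue polynomials. There $\E=\E_0$ is proved outside certain degenerate cases, and without exception when $F$ is a segment of consecutive integers. Iliev \cite{Il} used resultants to prove the analogous equality for generic Krall--Laguerre polynomials, and a rule of this kind goes back to \cite{DG}. Symmetries are known to lower the order for Krall--Hahn polynomials \cite{DI2}.

Our argument has three ingredients.

\medskip\noindent
\textbf{A converse for $\D$-operators.} The sufficient condition in \cite[Theorem 3.2]{DI} turns out to be necessary. Thus the $\D$-operators of \cite{D2} produce every operator having the $q_n$ as eigenfunctions.

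\medskip\noindent
\textbf{Consecutive zeros.} From this and the three term recurrence we deduce that the order can be lowered exactly when two zeros of $\Omega$ differ by $1$.

\medskip\noindent
\textbf{Hook lengths.} The main task is to decide when that happens. As $a\to0$, the zeros of $\Omega$ are labelled by the cells of Young diagrams, and many of their limits do differ by $1$. However, each zero reaches its limit at a rate given by the hook length of its cell, and these rates tell the zeros apart.

\medskip
Sections 3 and 4 contain the first two ingredients. Sections 5, 6 and 7 treat the three families, and Section 8 contains the proofs of three technical lemmas. For the main statements, let $Q_F$ be the number of quadruples of integers
$$
0\le e<f<e'<f',\qquad f,f'\in F,\quad e,e'\notin F.
$$

\begin{theorem}\label{thC}
For each nonempty $F$ there is a set $Z_F\subset\CC\setminus\{0\}$, with at most $Q_F/2$ elements, having the following properties.
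\begin{enumerate}
\item Let $a\neq0$ satisfy \eqref{hyp}. If $a\notin Z_F$, then $\E=\E_0$, and the orders of the nonscalar operators for $\rho_a^F$ are exactly $2r,2r+2,2r+4,\dots$. If $a\in Z_F$, then $2r$ is not minimal.
\item If $a\in Z_F$, then $1/a$ is integral over $\ZZ[1/(\max F)!]$.
\item If $\max F=|F|+1$, then $Z_F$ contains no positive number.
\item For $F=\{1,\dots,g-2,g\}$, $g\geq3$, the set $Z_F$ has exactly $\lfloor Q_F/2\rfloor$ elements. They are all negative and satisfy \eqref{hyp}.
\end{enumerate}
\end{theorem}

Since $Q_F=0$ exactly for segments, the result of \cite{D4} on segments is the first case of this bound. Conjecture A follows for every $F$ when $a$ is transcendental, or rational with a prime larger than $\max F$ in its reduced numerator. It also follows for every $a>0$ when $\max F=|F|+1$. We do not prove it in full: we have not excluded that $\rho_a^F$ is positive at one of the finitely many points of $Z_F$. For the Meixner family the corresponding phenomenon does occur.

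\begin{theorem}\label{thM}
Let $c\ne0,-1,-2,\dots$.
\begin{enumerate}
\item For each pair $F_1,F_2$ and all but finitely many $a\neq 0,1$ satisfying \eqref{hyp}, we have $\E=\E_0$, and the orders of the nonscalar operators for $\rho_{a,c}^{F_1,F_2}$ are exactly $2r,2r+2,2r+4,\dots$.
\item If $c>0$, every open subinterval of $(0,1)$ contains a number $a$ such that, for some $f<g$, the order $2r$ is not minimal for the positive measure $\rho_{a,c}^{\{f,g\},\emptyset}$. In particular, Conjecture B is false.
\item For $(x+8)(x+11)\rho_{1/2,7}$ the minimal order is $6$, while $2r=10$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}
We normalize the Charlier and Meixner polynomials as in \cite{DI}, so that
\begin{equation}\label{gf}
\begin{aligned}
\sum_n c_n^a(x)t^n&=e^{-at}(1+t)^x,& a&\neq0,\\
\sum_n(1-a)^nm_n^{a,c}(x)t^n&=(1+t)^x(1+at)^{-x-c},& a&\neq0,1.
\end{aligned}
\end{equation}
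We write $[t^n]$ for the coefficient of $t^n$, and $\doteq$ for equality up to a nonzero factor independent of the variable. Put $\bar f_i=\max F_i$, with $\max\emptyset=-1$, and
$$
G_i=\{0,\dots,\bar f_i\}\setminus\{\bar f_i-f:f\in F_i\},\qquad m_i=|G_i|,\qquad m=m_1+m_2.
$$
Then $0\notin G_i$ and $\max G_i=\bar f_i$. In the Meixner case put $b=-c-\bar f_1-\bar f_2$. Except in the proof of Theorem \ref{thM}(2) and (3), we shall only use the following consequence of the hypothesis on $c$:
\begin{equation}\label{hb}
-b\notin\{0,1,\dots,\bar f_1+\bar f_2\}.
\end{equation}

Let $p_n=c_n^a$ or $p_n=m_n^{a,2-b}$, according to the family, with $p_n=0$ for $n<0$. Let $D_p$ be the classical operator of genre $(-1,1)$ with $D_pp_n=np_n$. Index the elements of the disjoint union of $G_1$ and $G_2$ as $g_h$, $h=1,\dots,m$, and attach to $g=g_h$ the following data.
$$
\begin{array}{|l|c|c|c|c|}
\hline
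& R_h(x)&\omega_h&\xi_h&\D_h\\ \hline
\text{Charlier}& c_g^{-a}(-x-1)&-1&-g-1&\nabla\\
\text{Meixner, }g\in G_1& m_g^{1/a,b}(-x-1)&a/(a-1)&g+b-1&a\Delta/(1-a)\\
\text{Meixner, }g\in G_2& m_g^{a,b}(-x-1)&1/(a-1)&-g-1&\nabla/(1-a)\\ \hline
\end{array}
$$
Here $\Delta=\Sh_1-1$. By \eqref{gf}, $\D_hp_n=-\sum_{i<n}\omega_h^{n-i}p_i$. By \eqref{hb}, the $\xi_h$ are distinct and $R_h(-1)\ne0$.

Fix logarithms of the $\omega_h$ and let $\phi(x)$ be the column vector with entries $\omega_h^xR_h(x)$. The second order difference equations of the $R_h$ read
\begin{equation}\label{rec}
(x+1)\phi(x+1)+B(x)\phi(x)+C(x)\phi(x-1)=\Xi\,\phi(x),\qquad \Xi=\operatorname{diag}(\xi_h)
\end{equation}
(see \cite[Lemmas 5.1 and 6.1]{DI}). Here $B$ and $C$ are the polynomials for which $xp_n=(n+1)p_{n+1}+B(n)p_n+C(n)p_{n-1}$. Thus $C=a$ in the Charlier case and $C(x)=a(x+1-b)/(a-1)^2$ in the Meixner case. Define
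$$
\Phi(x)=\big(\phi(x-1),\dots,\phi(x-m)\big),\qquad
\Omega(x)=\det\Phi(x)\prod_h\omega_h^{-x},
$$
and, assuming \eqref{hyp},
\begin{equation}\label{qn}
q_n=\begin{vmatrix}p_n&p_{n-1}&\cdots&p_{n-m}\\ \phi(n)&\phi(n-1)&\cdots&\phi(n-m)\end{vmatrix}.
\end{equation}
Up to constants these are the objects of \cite{DI}. In particular, $\Omega$ is a polynomial of degree $r-1$ \cite[Lemma 3.4]{DI}, and the $q_n(x-\bar f_2-1)$ are orthogonal for the weights of the Introduction \cite[Sections 5 and 6]{DI}. The translation affects neither orders nor eigenvalues.

\medskip
For partitions and Schur functions we refer to \cite[Chapter I]{Mac}. A set $G$ of $k$ positive integers determines a partition $\kappa=\kappa(G)$ by $G=\{\kappa_i+k-i\}_{i=1}^k$. The cells $u=(i,j)$ of $\kappa$ correspond to the pairs $0\leq e<g$ with $e\notin G$, $g\in G$, through
\begin{equation}\label{maya}
g=\kappa_i+k-i,\qquad e=k+j-1-\kappa'_j .
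\end{equation}
The content of $u$ is $\ct u=j-i$, and its hook length is $\hk u=g-e$. Note that $1\le \ct u+k\le\max G$. We write $H_\kappa$ for the product of the hook lengths, and $\kappa^u$ for the partition formed by the cells $(i',j')$ of $\kappa$ with $i'\ge i$, $j'\ge j$. The partitions $\kappa(G_i)$ and $\kappa(F_i)$ are conjugate, and $|\kappa(G_1)|+|\kappa(G_2)|=r-1$.

For a series $A=\sum a_jt^j$ with $a_0=1$, put $s_{\kappa/\nu}[A]=\det(a_{\kappa_i-\nu_j-i+j})$. Then
\begin{gather*}
s_\kappa[AA']=\sum_\nu s_{\kappa/\nu}[A]s_\nu[A'],\qquad s_{\kappa'}[1/A]=(-1)^{|\kappa|}s_\kappa[A],\\
s_\kappa[e^{at}]=\frac{a^{|\kappa|}}{H_\kappa},\qquad s_\kappa[(1+t)^X]=\frac1{H_\kappa}\prod_{u\in\kappa}(X-\ct u).
\end{gather*}
With rows $g\in G$ and columns $0\leq l<k$, column operations give
\begin{equation}\label{schur}
\begin{aligned}
\det\big(c_g^{-a}(X+l)\big)&=\pm s_\kappa[e^{at}(1+t)^X],\\
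\det\big(m_g^{a,b}(X+l)\big)&\doteq s_\kappa[(1+t)^X(1+at)^{-X-b-k+1}].
\end{aligned}
\end{equation}
Conjugating the partition, we recover the known identities (see \cite{CD})
\begin{equation}\label{inv}
\Omega(x)\doteq\det\big(c_f^a(x+l)\big)_{f\in F},\qquad
\Omega(x)\doteq\det\big(m_f^{1/a,c}(x+l)\big)_{f\in F_1},
\end{equation}
for the Charlier case and for the Meixner case with $F_2=\emptyset$, respectively.

The next lemma, proved in Section 8, is our third ingredient.

\begin{lemma}\label{zeros}
Let $n$ be the content of some cell of $\kappa$, and let
$$
\Psi(X,a)=\sum_{\nu\subseteq\kappa}a^{|\nu|}C_\nu(X,a)\,s_{\kappa/\nu}[(1+t)^X]
$$
with polynomials $C_\nu$. Assume that $C_\nu(n,0)\ne0$ for $\nu=\emptyset$ and for $\nu=\kappa^u$, $\ct u=n$. Then for every cell $u$ of content $n$, the polynomial $\Psi(\cdot,a)$ has a zero, analytic near $a=0$, of the form
$$
X_u(a)=n+\gamma_ua^{\hk u}+O(a^{\hk u+1}),\qquad\gamma_u\ne0.
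$$
Moreover, $\gamma_u$ lies in the multiplicative group generated by those numbers $C_\nu(n,0)$ and the nonzero integers of absolute value at most $\hk(1,1)$.
\end{lemma}

If two distinct cells have equal or consecutive contents, one lies weakly to the south-east of the other and has a strictly smaller hook. Hence, whenever the lemma applies to all contents,
\begin{equation}\label{sep}
X_u(a)-X_v(a)\notin\{0,\pm1\}\qquad\text{for $u\ne v$ and small $a\ne0$}.
\end{equation}

\section{A converse for $\D$-operators}
Assume \eqref{hyp}. For a sequence $\lambda$, let $D_\lambda$ be the linear map on $\CC[x]$ with $D_\lambda q_n=\lambda(n)q_n$. Let $e_j(x)$ be the $j$-th row of $\Phi(x)^{-1}$, so that
\begin{equation}\label{ej}
e_j(x)\phi(x-i)=\delta_{ij},\qquad 1\le i,j\le m.
\end{equation}
Define the row vector
$$
M(x)=\sum_{j=1}^m\nabla\lambda(x+j)\,e_j(x+j),
$$
and write its entries as $\omega_h^{-x}M_h(x)$. They are defined at the nonnegative integers, and the $M_h$ are rational functions if $\lambda$ is a polynomial. The following estimate is proved in Section 8.

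\begin{lemma}\label{deg}
If $\lambda$ is a polynomial of degree $d$, then $\deg M_h\le d-1-g_h$.
\end{lemma}

\begin{theorem}\label{alg}
We have $\lambda\in\E$ if and only if $\lambda$ is a polynomial and $M$ has no poles. In that case
\begin{equation}\label{op}
D_\lambda=\lambda(D_p)+\sum_{h=1}^mM_h(D_p)\,\D_h\,R_h(D_p),
\end{equation}
and $D_\lambda$ has genre $(-d,d)$, where $d=\deg\lambda$.
\end{theorem}

\begin{proof}
For $l\geq1$ define a linear map $\Pi_l$ by $\Pi_lp_n=p_n$ for $n<l$ and
$$
\Pi_lp_n=\sum_{j=1}^m\big(e_j(l)\phi(n)\big)p_{l-j},\qquad n\ge l.
$$
By \eqref{ej} this formula also holds for $l-m\le n<l$. Hence \eqref{qn} gives $\Pi_lq_n=0$ for $n\ge l$, while $\Pi_lq_n=q_n$ for $n<l$. On polynomials of degree at most $n$ we therefore have $D_\lambda=\lambda(n)-\sum_{l=1}^n\nabla\lambda(l)\Pi_l$. Since $e_j(i+j)\phi(n)=0$ for $i<n<i+j$, this yields
\begin{equation}\label{mat}
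D_\lambda p_n=\lambda(n)p_n-\sum_{i=0}^{n-1}\sum_{h=1}^m\omega_h^{n-i}M_h(i)R_h(n)\,p_i.
\end{equation}
If $\lambda$ and the $M_h$ are polynomials, \eqref{mat} is \eqref{op}, and so $D_\lambda\in\A$.

Conversely, an operator $D\in\A$ is a linear combination of products $\Sh_lx^k$. The recurrence for $p_n$ holds for all $n\in\ZZ$, so $x^kp_n$ is a combination of the $p_{n+j}$, $|j|\le k$, with coefficients polynomial in $n$. By \eqref{gf}, $\Sh_l$ multiplies $\sum p_nt^n$ by the $l$-th power of $1+t$, or of $(1-a+t)/(1-a+at)$. Write $Dp_n=\sum_id_{n,i}p_i$. It follows that $d_{n,n}$ is a polynomial in $n$ and that, for $i\ge0$ and $n-i$ large,
$$
d_{n,i}=\sum_\omega\omega^{n-i}P_\omega(n,i)
$$
with polynomials $P_\omega$. Here $\omega=-1$, or $\omega\in\{1/(a-1),a/(a-1)\}$. If $D=D_\lambda$, comparison with \eqref{mat} shows that $\lambda$ is a polynomial and that
$$
\sum_{h:\,\omega_h=\omega}M_h(i)R_h(n)=-P_\omega(n,i)
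$$
identically in $n$, for each $i\geq0$. The $R_h$ in this sum have distinct degrees. Hence every $M_h$ is a polynomial.

Finally, $\lambda(D_p)$ has genre $(-d,d)$. By Lemma \ref{deg}, the sum in \eqref{op} involves only shifts $\Sh_l$ with $|l|\le d$, and its coefficients have degree less than $d$. In the Meixner case both extreme coefficients of $\lambda(D_p)$ have degree $d$, so they do not cancel. In the Charlier case this applies to $\Sh_{-d}$, while $\Sh_d$ does not occur in the sum because $\D_h=\nabla$.
\end{proof}

\section{When is the order $2r$ minimal?}
Put $E_j=\Omega e_j$ and $S=\nabla\lambda/\Omega$, so that $M(x)=\sum_jS(x+j)E_j(x+j)$. Up to a common exponential factor, the $E_j$ are the rows of the adjugate of $\Phi$; in particular they are entire. Given $z\in\CC$, we write $V_j=\phi(z-j)$.

\begin{lemma}\label{isol}
Assume \eqref{hyp} and let $\lambda\in\E$. If $\Omega(z)=0$ and $\Omega(z\pm1)\ne0$, then $S$ has no pole at $z$.
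\end{lemma}

\begin{proof}
By \eqref{ej}, the entire function $M(x-1)\phi(x)$ equals $S(x)E_1(x)\phi(x)$. By Cramer's rule it suffices to show that $V_0,V_2,\dots,V_m$ are independent. Since $\Omega(z+1)\ne0$, the vectors $V_1,\dots,V_{m-1}$ span a hyperplane not containing $V_0$. It contains $V_m$ because $\Omega(z)=0$. It is then spanned by $V_2,\dots,V_m$, because $\Omega(z-1)\ne0$.
\end{proof}

The next lemma does not require \eqref{hyp}.

\begin{lemma}\label{pair}
If $\Phi(z)$ and $\Phi(z+1)$ both have rank $m-1$, then $V_1,\dots,V_{m-1}$ are dependent and $V_0,\dots,V_m$ do not span $\CC^m$.
\end{lemma}

\begin{proof}
Suppose that $V_1,\dots,V_{m-1}$ are independent, and let $\eta\ne0$ be a row vector annihilating them. Then $\eta$ also annihilates $V_0$ and $V_m$. By \eqref{rec}, $\eta\Xi$ annihilates $V_1,\dots,V_{m-1}$, so it is a multiple of $\eta$. As the $\xi_h$ are distinct, $\eta$ has just one nonzero entry. Thus some $R_h$ vanishes at $z-1$ and $z$. Choose $v\in z+\ZZ$ with $R_h(v-1)=R_h(v)=0\ne R_h(v+1)$. Then \eqref{rec} forces $v=-1$, contrary to $R_h(-1)\ne0$.

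Hence there is a relation $\sum_{j=p}^qc_jV_j=0$ with $1\le p\le q\le m-1$ and $c_pc_q\ne0$. Applying $\Xi$ and using \eqref{rec}, we get a relation in which $V_{p-1}$ and $V_{q+1}$ have coefficients $c_p(z-p+1)$ and $c_qC(z-q)$. If $V_0,\dots,V_m$ spanned $\CC^m$, the second relation would be a multiple of the first, and both coefficients would vanish. This is impossible if $C=a$. In the Meixner case it gives $-b=q-p\in\{0,\dots,m-2\}$, which contradicts \eqref{hb} because $m_i\le\bar f_i+1$.
\end{proof}

In the situation of this lemma, let $\eta\neq0$ annihilate $V_0,\dots,V_m$, and let $\sum c_jV_j=0$ be a nontrivial relation with $c_0=c_m=0$. Both adjugates have rank one, so there are $\alpha,\alpha'\ne0$ with
\begin{equation}\label{adj}
E_j(z)=\alpha c_j\eta,\qquad E_j(z+1)=\alpha'c_{j-1}\eta,\qquad 1\le j\le m.
\end{equation}

\begin{theorem}\label{crit}
Assume \eqref{hyp}. If no two zeros of $\Omega$ differ by $1$, then $\E=\E_0$ and the orders of the nonscalar operators are exactly $2r,2r+2,\dots$. Otherwise $2r$ is not minimal.
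\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{isol}, Theorem \ref{alg} and $\deg\Omega=r-1$.

Now let $\Omega(z)=\Omega(z+1)=0$. If $\Phi(z')$ has rank less than $m-1$ for some $z'\in\{z,z+1\}$, then all $E_j(z')$ vanish, and we take $S=1/(x-z')$. Otherwise we use \eqref{adj} and take
$$
S(x)=\frac{\alpha'}{x-z}-\frac{\alpha}{x-z-1}.
$$
With $E_0=E_{m+1}=0$, the residue of $M$ at $z-j$, $0\le j\le m$, is then
$$
\alpha'E_j(z)-\alpha E_{j+1}(z+1)=0 .
$$
In both cases $M$ has no poles, and $\nabla\lambda=S\Omega$ defines a polynomial $\lambda$ with $1\le\deg\lambda<r$. Apply Theorem \ref{alg}.
\end{proof}

\begin{remark}\label{dual}
Let $P_v$ be the exceptional polynomials of \cite{D3}. Up to a translation of $v$, the duality recalled in Sections 2 and 4 of that paper says that $q_n(v)=\sigma_n\tau_vP_v(n)$ for $n\ge0$ and large integers $v$, with $\sigma_n\tau_v\ne0$. So an operator of genre $(-d,d)$ yields a recurrence $\lambda P_v=\sum_{|l|\le d}a_{v,l}P_{v+l}$ for large $v$. Conversely, such a recurrence gives $D_\lambda p(v)=\sum_{|l|\le d}h_l(v)p(v+l)$ for all polynomials $p$ and large $v$. Taking $p=(x-v)^j$, $0\le j\le2d$, shows that the $h_l$ are polynomials. Thus the order $2r$ is minimal exactly when the recurrence with $2r+1$ terms in \cite{D3} is minimal.
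\end{remark}

\section{Charlier polynomials}
Let $\kappa=\kappa(G_2)$ and $N=|\kappa|=r-1$. By \eqref{schur}, $\Omega(x)=\pm\Psi(-x,a)$, where
$$
\Psi(X,a)=s_\kappa[e^{at}(1+t)^X]=\sum_\nu\frac{a^{|\nu|}}{H_\nu}s_{\kappa/\nu}[(1+t)^X].
$$
The polynomial $H_\kappa\Psi$ is monic of degree $N$ in $X$, with coefficients in $\Lambda[a]$, where $\Lambda=\ZZ[1/(\max F)!]$. Denote its zeros by $X_i$ and consider the resultant
$$
\mathcal R(a)=\prod_{i,j=1}^N(X_i-X_j+1)\in\Lambda[a].
$$
We define $Z_F$ as the set of nonzero roots of $\mathcal R$.

Hypothesis \eqref{hyp} is automatic in the cases that interest us most. If $\rho_a^F$ is positive, then \eqref{inv} and the self-duality of the Charlier polynomials make $\Omega(n)$ a nonzero multiple of $\det(c^a_{n+l}(f))$. This Christoffel determinant does not vanish when the orthogonal polynomials exist \cite[Lemma 2.1]{CD}. If $a<0$, then $(-1)^N\Psi(-n,a)=s_\kappa[e^{|a|t}(1-t)^{-n}]>0$.

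\begin{proof}[Proof of Theorem \ref{thC}]
Part (1) is Theorem \ref{crit}. We prove the rest in four steps.

\medskip\noindent
\textbf{First step.} \emph{The degree of $\mathcal R$ is at most $\binom N2$.}

Put $y=X+a$, and give $y$ and $a$ the weights $1$ and $2$. The first power sum of the specialization $e^{at}(1+t)^X$ is $y$, and all the others are $\pm(y-a)$. So $H_\kappa\Psi$ has weight at most $N$, and it is monic of degree $N$ in $y$. Its zeros therefore satisfy $X_i=-a+O(|a|^{1/2})$ as $a\to\infty$. Hence each of the $N(N-1)$ factors of $\mathcal R$ with $i\ne j$ is $O(|a|^{1/2})$.

\medskip\noindent
\textbf{Second step.} \emph{The lowest term of $\mathcal R$ is a unit of $\Lambda$ times $a^{\binom N2-Q_F}$.}

Lemma \ref{zeros} applies with $C_\nu=1/H_\nu$, and by \eqref{sep} it gives all $N$ zeros. The factor $X_u-X_v+1$ has order $\min(\hk u,\hk v)$ at $a=0$ if $\ct v=\ct u+1$, and order $0$ otherwise. Its lowest coefficient is a unit of $\Lambda$, since $\hk(1,1)=\max F$.

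There are $w(i,j)=\min(i-1,j)+\min(i,j-1)$ cells weakly to the north-west of $(i,j)$ on the two neighbouring diagonals. So the order of $\mathcal R$ is $\sum_uw(u)\hk u$. We count this sum according to the cells $(p,q)$ in the hook of $u$. For fixed $(p,q)\in\kappa$, the cell $u$ runs through the south-east ends of the diagonals of the $p\times q$ rectangle. Also, $w(u)$ is the sum of $\mathbf 1_{i>1}+\mathbf 1_{j>1}$ over the cells $(i,j)$ of the diagonal ending at $u$. Consequently
$$
\sum_uw(u)\hk u=\sum_{(p,q)\in\kappa}\big((p-1)q+p(q-1)\big).
$$
The summand equals $(pq-1)+(p-1)(q-1)$, the number of unordered pairs of distinct cells with coordinatewise maximum $(p,q)$. The sum is thus $\binom N2$ minus the number of pairs whose maximum lies outside $\kappa$. That number is invariant under conjugation, and \eqref{maya} for $\kappa(F)$ identifies it with $Q_F$.

This also proves (2).

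\medskip\noindent
\textbf{Third step.} \emph{Every nonzero root $a_0$ of $\mathcal R$ is multiple.}

Let $\Omega(z)=\Omega(z+1)=0$ for $a=a_0$, and let $\partial$ be the derivative in $x$ or in $a$. At a zero of $\Omega$, Jacobi's formula gives $\partial\Omega(x)=\sum_jE_j(x)\partial\phi(x-j)$. If $\Phi$ has rank less than $m-1$ at $z$ or $z+1$, the gradient of $\Omega$ vanishes there. Otherwise \eqref{adj} gives $\alpha'\partial\Omega(z)=\alpha\,\partial\Omega(z+1)$. In either case the curves $\Omega(x)=0$ and $\Omega(x+1)=0$ in the $(x,a)$-plane have intersection number at least $2$ at $(z,a_0)$. The order of the resultant at $a_0$ is the sum of the intersection numbers on the line $a=a_0$, and the claim follows.

The three steps give $|Z_F|\le Q_F/2$.

\medskip\noindent
\textbf{Fourth step.} \emph{Proof of \textup{(3)} and \textup{(4)}.}

If $\max F=|F|+1$, then $G_2=\{g_1,g_2\}$ with $g_1<g_2$. By Lemma \ref{pair} with $m=2$, we have $\Omega(z)=\Omega(z+1)=0$ if and only if $\phi(z-1)=0$. So $a\in Z_F$ exactly when $y_{g_1}=y_{g_2}=0$ for some $X\in\CC$, where $y_n=c_n^{-a}(X)$ satisfies
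$$
(n+1)y_{n+1}=(X+a-n)y_n+ay_{n-1},\qquad y_0=1,\quad y_{-1}=0 .
$$
For $a>0$ put $T_n=n!\,a^{1-n}\operatorname{Re}(y_n\overline{y_{n-1}})$. Then
$$
T_{n+1}-T_n=(\operatorname{Re}X+a-n)\,n!\,a^{-n}|y_n|^2 .
$$
Suppose $y_{g_1}=y_{g_2}=0$. Then $T_0=T_{g_1}=T_{g_1+1}=T_{g_2}=0$ and $y_{g_1+1}\ne0$. Summing over $0\le n<g_1$ gives $\operatorname{Re}X+a\le g_1-1$. Summing over $g_1<n<g_2$ gives $\operatorname{Re}X+a\ge g_1+1$. This contradiction proves (3).

In (4) we have $G_2=\{1,g\}$ and $Q_F=g-2$. The equation $y_1=0$ means $X=-a$. By the recurrence, $y_g=0$ is then equivalent to $\det(I+\sqrt{-a}\,K)=0$. Here $K$ is the symmetric tridiagonal matrix of size $g-2$ with zero diagonal and off-diagonal entries $n^{-1/2}$, $2\le n\le g-2$. Its spectrum is real, simple and symmetric about $0$. So there are exactly $\lfloor(g-2)/2\rfloor$ solutions $a$, all negative.
\end{proof}

\section{Meixner polynomials}
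Put $X=-x$ and $Y=X+b+m-1$. The polynomials $\pi_l=(1+t)^l(1+at)^{m-1-l}$, $0\le l<m$, are a basis of the polynomials of degree less than $m$. Write $\pi^*(t)=(at)^{m-1}\pi(1/(at))$. By \eqref{gf}, after rescaling rows and columns the entries of $\Omega$ are
$$
[t^g]\,\pi_l^*(1+t)^{-Y}(1+at)^X\quad(g\in G_1),\qquad
[t^g]\,\pi_l(1+at)^{-Y}(1+t)^X\quad(g\in G_2).
$$
Passing to the basis $(at)^l$ gives $\Omega\doteq W$, where
$$
W(X,a)=\det\begin{pmatrix}[t^g]\,t^{m-1-l}(1+t)^{-Y}(1+at)^X,&g\in G_1\\[2pt]
[t^g]\,(at)^l(1+at)^{-Y}(1+t)^X,&g\in G_2\end{pmatrix}_{0\le l<m}.
$$
Multiply column $l$ by $a^{m-1-l}$ and reverse the order of the columns. This shows that, up to sign and a power of $a$, $W$ is invariant under
\begin{equation}\label{sym}
(G_1,G_2,X,Y)\longmapsto(G_2,G_1,-Y,-X).
\end{equation}
The entries of the lower block are $\sum_j\binom X{g-j}a^j\binom{-Y}{j-l}$. Expanding these rows, with $\kappa=\kappa(G_2)$, we obtain
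\begin{equation}\label{exp}
W=\pm a^{\binom{m_2}2}\sum_{\nu\subseteq\kappa}a^{|\nu|}C_\nu(X,a)\,s_{\kappa/\nu}[(1+t)^X].
\end{equation}
Here $C_\nu$ is the determinant with the same upper block and with lower rows $\big(\binom{-Y}{j-l}\big)_l$, $j=\nu_i+m_2-i$, $1\leq i\leq m_2$. We prove the following in Section 8.

\begin{lemma}\label{Cnu}
Under \eqref{hb}, these $C_\nu$ satisfy the hypothesis of Lemma \ref{zeros} for every content of $\kappa$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thM}]
(1) By \eqref{exp}, Lemmas \ref{Cnu} and \ref{zeros}, and \eqref{sym}, $W$ has two groups of zeros for small $a\neq0$. They are labelled by the cells of $\kappa(G_2)$ and of $\kappa(G_1)$, and \eqref{sep} holds within each group. Their limits as $a\to0$ are $n_2$ and $1-b-m-n_1$, where $n_i$ is a content of $\kappa(G_i)$. The difference of two such limits is
$$
b+(n_1+m_1)+(n_2+m_2)-1,\qquad 1\le n_i+m_i\le\bar f_i,
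$$
which is not $0$ or $\pm1$, by \eqref{hb}. We have therefore found $r-1$ distinct zeros, hence all of them, and no two differ by $1$. The resultant of $W(X,a)$ and $W(X+1,a)$ with respect to $X$ is thus a nonzero polynomial in $a$. Away from its roots, Theorem \ref{crit} gives the result.

\medskip
(2) Let $0<a_1<a_2<1$. For $0<a<1$ the zeros $x_{n,0}(a)<\dots<x_{n,n-1}(a)$ of $m_n^{a,c}$ are positive and continuous in $a$. They are the eigenvalues of the $n\times n$ Jacobi matrix with diagonal entries $((1+a)i+ac)/(1-a)$ and off-diagonal entries $\sqrt{ai(i+c-1)}/(1-a)$. We have
$$
\lim_{n\to\infty}\frac{x_{n,n-1}(a)}n=\frac{1+\sqrt a}{1-\sqrt a},\qquad \lim_{n\to\infty}x_{n,j}(a)=j.
$$
The first limit follows from Gershgorin's theorem and a test vector that is constant on the last $\lfloor\sqrt n\rfloor$ coordinates and zero elsewhere. The second holds because $\rho_{a,c}$ is determinate with support $\{0,1,2,\dots\}$; see \cite[Chapter II]{Ch}.

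Choose integers $f$ and $j$ with $x_{f,f-1}(a_1)<j<x_{f,f-1}(a_2)$. For large $g$, the function $x_{f,f-1}-x_{g,j}$ changes sign on $[a_1,a_2]$. Hence $m_f^{a,c}$ and $m_g^{a,c}$ have a common zero for some $a\in(a_1,a_2)$. By \eqref{gf}, $m_n^{1/a,c}(x)\doteq m_n^{a,c}(-x-c)$. So \eqref{inv} shows that for $F_1=\{f,g\}$, $F_2=\emptyset$, two zeros of $\Omega$ differ by $1$.

By interlacing, each $|m_{n+1}^{a,c}/m_n^{a,c}|$ is strictly decreasing on $(-\infty,0)$, and hence so is $|m_g^{a,c}/m_f^{a,c}|$. With \eqref{inv} this gives \eqref{hyp}. Now apply Theorem \ref{crit}.

\medskip
(3) Here $a=1/2$, $c=7$, $F_1=\{1,4\}$ and $r=5$. Let $D=\sum_{0<|l|\le3}h_l(\Sh_l-1)$, where
\begin{align*}
h_1&=33(x+7)(x+9)(x+12),&h_{-1}&=66x(x+7)(x+10),\\
h_2&=-9(x+7)(x+10)(x+13),&h_{-2}&=-36x(x-1)(x+9),\\
h_3&=(x+7)(x+9)(x+14),&h_{-3}&=8x(x-1)(x-2).
\end{align*}
For $l=1,2,3$, the weight $\rho(x)=(x+8)(x+11)2^{-x}\Gamma(x+7)/x!$ satisfies
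$$
h_l(x)\rho(x)=h_{-l}(x+l)\rho(x+l),
$$
and $h_{-l}$ vanishes at $0,\dots,l-1$. So $D$ is symmetric for $\rho$. For $j=1,2,3$, the leading terms of $\sum_ll^jh_l$ are $-1278x$, $-132x^2$ and $-6x^3$. So $D$ does not raise degrees, and
$$
Dq_n=-n(n^2+63n+1214)\,q_n .
$$
On the other hand, $m_1^{2,7}\doteq x+14$ and $m_4^{2,7}\doteq(x+14)(x^3+60x^2+1091x+5760)$. By \eqref{inv},
$$
\Omega\doteq(x+14)(x+15)(x^2+41x+384).
$$
Lemma \ref{isol} shows that the quadratic factor divides $\nabla\lambda$ for every $\lambda\in\E$. Hence no nonscalar operator has order less than $6$.
\end{proof}

\section{Krawtchouk polynomials}
The Krawtchouk polynomials of \cite{DI} are $k_n^{a,N}=m_n^{-a,1-N}$. The polynomials constructed there for the Krawtchouk weight multiplied by
$$
\prod_{f\in F_1}(x-f)\prod_{f\in F_2}(N-1-f-x)
$$
are those of \eqref{qn}, with Meixner parameters $(-a,1-N)$ and with the two sets interchanged. Theorem \ref{crit} and the proof of Theorem \ref{thM}(1) use only \eqref{hb}. We therefore have the following.

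\begin{corollary}
Let $N\notin\{1,2,\dots,\bar f_1+\bar f_2+1\}$, and let $a\ne0,-1$ satisfy \eqref{hyp}. The order $2r$ is minimal for the sequence $(q_n)_{n\ge0}$ if and only if no two zeros of $\Omega$ differ by $1$. For given $N,F_1,F_2$, this holds for all but finitely many $a$.
\end{corollary}

When $N$ is a positive integer, the corollary concerns the whole sequence \eqref{qn}. It makes no claim about operators for the finite orthogonal part alone.

\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{zeros}]
Let $u_0,\dots,u_{k-1}$ be the cells of content $n$, from north-west to south-east. Put $\nu_s=\kappa^{u_s}$, $\nu_k=\emptyset$ and $N_s=|\nu_s|$. Let $\mu_s$ be the partition left after deleting the cells of $\nu_s$ from $\kappa$. The differences $N_s-N_{s+1}=\hk u_s$ strictly decrease with $s$. In terms of Littlewood--Richardson coefficients,
$$
\Psi=\sum_{\mu,\nu}c^\kappa_{\mu\nu}\,a^{|\kappa|-|\mu|}C_\nu(X,a)\frac1{H_\mu}\prod_{v\in\mu}(X-\ct v).
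$$
If $\mu\subseteq\kappa$ has exactly $s$ cells of content $n$, then $\mu\subseteq\mu_s$. Moreover $s_{\kappa/\mu_s}=s_{\nu_s}$. Grouping the terms by $s$, we find
$$
\Psi(n+\epsilon,a)=\sum_{s=0}^k\epsilon^sa^{N_s}U_s(\epsilon,a),
$$
where the $U_s$ are polynomials with
$$
U_s(0,0)=\frac{C_{\nu_s}(n,0)}{H_{\mu_s}}\prod_{v\in\mu_s,\ \ct v\ne n}(n-\ct v)\ne0.
$$
Fix $s<k$ and substitute $\epsilon=a^{\hk u_s}y$. The exponent $N_i+i\hk u_s$ is least exactly for $i=s$ and $i=s+1$. After division by that power of $a$, we have a polynomial in $y,a$ which at $a=0$ equals $y^s\big(U_s(0,0)+U_{s+1}(0,0)y\big)$. Apply the implicit function theorem at the simple root $\gamma_{u_s}=-U_s(0,0)/U_{s+1}(0,0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{deg}]
Fix $h$ and put $\omega=\omega_h$. Consider the operator with rational coefficients
$$
L=\sum_{j=1}^m\omega^{x-j}\big(e_j(x)\big)_h\,\Sh_{-j}.
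$$
It satisfies $L(\omega^{-x}\phi_i)=\delta_{hi}$. Since $\Omega\not\equiv0$, it is the only combination of $\Sh_{-1},\dots,\Sh_{-m}$ that does. Also $M_h=L^*\nabla\lambda$, where $*$ is the anti-automorphism fixing functions and sending $\Sh_l$ to $\Sh_{-l}$.

Let $k$ be the number of indices $i$ with $\omega_i=\omega$. For the other indices, $\omega^{-x}\phi_i=\theta^xR_i$ with a fixed $\theta\ne1$. If $f$ is $\theta^x$ times a nonzero rational function, then $1-(f(x)/f(x-1))\Sh_{-1}$ annihilates $f$. This operator preserves the degree of rational functions, because $f(x)/f(x-1)\to\theta$. Proceeding one function at a time, we get a product $K$ of $m-k$ such factors that annihilates all those $\theta^xR_i$.

For $\omega_i=\omega$, the rational function $\Sh_{-1}KR_i$ has leading term $\beta_ix^{g_i}$ with $\beta_i\ne0$. Hence
$$
\nabla^l\Sh_{-1}KR_i=x^{g_i-l}\big(\beta_i\,g_i(g_i-1)\cdots(g_i-l+1)+O(1/x)\big),\qquad0\le l<k.
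$$
These $g_i$ are distinct, so the $k\times k$ matrix of constants on the right is nonsingular. We can therefore write $L=\sum_{l<k}u_l\nabla^l\Sh_{-1}K$ with rational functions $u_l$ of degree at most $l-g_h$. Then
$$
M_h=K^*\Sh_1\sum_{l<k}(-\Delta)^l(u_l\nabla\lambda).
$$
Each $\Delta$ lowers the degree by at least one, and $K^*$ does not raise it. This gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Cnu}]
Take $X=n$ and $a=0$, and let $\nu=\emptyset$ or $\nu=\kappa^u$ with $\ct u=n$. Let $\ell$ be the number of parts of $\nu$, and put
$$
k=m_1+\ell,\qquad J=\{\nu_i+\ell-i:1\le i\le\ell\},\qquad \bar\jmath=\max J .
$$
View a null vector of the matrix of $C_\nu(n,0)$ as a polynomial of degree less than $m$. The lower rows with $j<m_2-\ell$ show that it has the form $t^{m_2-\ell}\pi(t)$ with $\deg\pi<k$. The remaining rows say that
\begin{equation}\label{null}
\begin{aligned}
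[t^j]\,\pi(t)(1+t)^{-Y}&=0,& j&\in J,\\
[t^g]\,t^{k-1}\pi(1/t)(1+t)^{-Y}&=0,& g&\in G_1.
\end{aligned}
\end{equation}
We must show that $\pi=0$, and may assume $k\ge1$.

Put $\gamma=Y-k+1=b+s$, where $s=n+m_2-\ell$. If $\nu=\kappa^u$, then $s$ is the number $e$ attached to $u$ in \eqref{maya}, and $\bar\jmath=\hk u$. If $\nu=\emptyset$, then $1\le s\le\bar f_2$ and $\bar\jmath=-1$. In both cases $s\ge0$ and $s+\bar\jmath\le\bar f_2$. Hence \eqref{hb} gives
\begin{equation}\label{gam}
-\gamma\notin\{0,1,\dots,\bar\jmath+\bar f_1\}.
\end{equation}
Thus $\binom{-\gamma}j\ne0$ for $0\le j\le\bar\jmath+\bar f_1+1$. This range contains $J$, $G_1$ and $\{0,\dots,k-1\}$.

For a polynomial $p$ of degree less than $k$ we have $p(t\frac{d}{dt})(1+t)^{-\gamma}=\pi_p(t)(1+t)^{-Y}$, with $\deg\pi_p<k$. Expanding at $0$ and at $\infty$ gives
\begin{align*}
[t^j]\,\pi_p(t)(1+t)^{-Y}&=\binom{-\gamma}jp(j),\\
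[t^g]\,t^{k-1}\pi_p(1/t)(1+t)^{-Y}&=\binom{-\gamma}gp(-\gamma-g).
\end{align*}
The first formula, for $0\leq j<k$, shows that $p\mapsto\pi_p$ is injective and hence bijective. So $\pi=\pi_p$ for some $p$. By \eqref{null}, $p$ vanishes on $J$ and at the points $-\gamma-g$, $g\in G_1$. These $k$ points are distinct by \eqref{gam}. Therefore $p=0$ and $\pi=0$.
\end{proof}

\end{document}
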